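\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stable Casimir levitation]{Stable Casimir levitation in vacuum\\ with Hall conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
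By a theorem of Rahi, Kardar and Emig, Casimir forces cannot hold a reciprocal non-magnetic body in stable equilibrium in vacuum. Gelbwaser-Klimovsky, Graham, Kardar and Kr\"uger raised the possibility that non-reciprocal bodies can be held in this way. We prove that they can. From any homogeneous gyrotropic conductor whose static Hall conductivity is at least eight times its longitudinal conductivity, we construct two bounded, connected bodies whose Casimir free energy has a non-degenerate local minimum over all translations and rotations, at zero and at low temperature. All orders of multiple scattering are retained. We also prove that there is no stable equilibrium, for any shapes and at any temperature, if the Hall angle at imaginary frequencies is at most $\pi/4$. Hence a magnetized Drude metal, with cyclotron frequency $\omega_c$ and collision rate $\gamma$, can be trapped if $|\omega_c|\ge 8\gamma$ and cannot be trapped if $|\omega_c|\le\gamma$.
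\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{Motivation}

Neutral bodies interact through the fluctuations of the electromagnetic field. It is natural to ask whether this Casimir interaction can keep a body suspended in vacuum, at thermal equilibrium and without contact. Rahi, Kardar and Emig \cite{RKE} showed that ordinary materials cannot do so. For reciprocal non-magnetic bodies, the free energy is a superharmonic function of the position of each body, so it has no strict local minimum. This is the Casimir analogue of Earnshaw's theorem. It can be avoided by filling the gap with a liquid \cite{RZ,Zhao}, by keeping the bodies at different temperatures \cite{Shah}, or by rotating the sources \cite{CL}.

If one insists on a static equilibrium in vacuum and on non-magnetic media, the hypothesis left to relax is reciprocity, that is, the symmetry of the permittivity tensor. It fails for conductors with a Hall effect. The following facts are known about such media.
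\begin{enumerate}
\item \emph{Repulsion between planes.} Infinite parallel sheets with a Hall conductance can repel each other \cite{BV,TM,RG}. A longitudinal conductance works against this repulsion. The competition is studied in \cite{FKV}.
\item \emph{Stability in one direction.} Infinite parallel slabs of a Weyl semimetal can have a stable separation \cite{WAG,Ema}. Such slabs slide freely along each other.
\item \emph{Bounded bodies.} Gelbwaser-Klimovsky, Graham, Kardar and Kr\"uger \cite{GGKK} showed that the usual formula for the free energy holds without reciprocity. For two small particles, to first order in the reflections, they found that its Laplacian can be positive. The critical points in their examples are saddles. They concluded that stable configurations appear possible in principle.
\end{enumerate}
To our knowledge, no stable equilibrium of a bounded body has been established in this setting, and it was not known whether the no-go theorem tolerates any non-reciprocity. We answer both questions.

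\subsection{Main results}

We use units with $\hbar=c=k_B=1$ and work at imaginary frequencies $i\kappa$, $\kappa>0$. The relative permeability is $1$ everywhere and the relative permittivity is $I+\chi$.

A \emph{passive body} is a compact set $K\subset\R^3$ together with a susceptibility $\chi(\kappa,\cdot)\in L^\infty(\R^3;\R^{3\times3})$ which vanishes outside $K$, is continuous in $\kappa>0$, and satisfies
\begin{equation}\label{passive}
\Re\langle\chi(\kappa,x)v,v\rangle\ge0\qquad\text{for all }v\in\C^3 .
\end{equation}
Condition \eqref{passive} holds for every causal medium without gain. The matrix $\chi$ need not be symmetric.

The Lippmann--Schwinger equation of the body is $E+G\chi E=E^{\rm inc}$, where
\begin{equation}\label{G}
G=\kappa^2(\curl\curl+\kappa^2)^{-1}=(\kappa^2-\nabla\dv)(\kappa^2-\Delta)^{-1}.
\end{equation}
We have $0\le G\le1$ on $L^2(\R^3;\C^3)$. Away from the origin, the convolution kernel of $G$ is
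\[
G(x)=(\kappa^2I-\nabla\nabla^{\top})\Phi_\kappa(x),\qquad \Phi_\kappa(x)=\frac{e^{-\kappa|x|}}{4\pi|x|}.
\]
The scattering operator of the body is $T=\chi(1+G\chi)^{-1}$.

Let $A$ and $B$ be two passive bodies. We keep $B$ fixed and move $A$, together with its susceptibility, by a rigid motion $gx=Ox+a$ such that $gK_A\cap K_B=\emptyset$. The moved body has the scattering operator $T_A^g=U_gT_AU_g^*$, where $(U_gE)(x)=OE(g^{-1}x)$. Set
\begin{equation}\label{Xi}
\begin{split}
\tau_n(\kappa,g)&=\tr\,(T^g_AGT_BG)^n,\\
\Xi(\kappa,g)&=\log\det(1-T^g_AGT_BG)=-\sum_{n\ge1}\frac{\tau_n(\kappa,g)}{n}.
\end{split}
\end{equation}
The Casimir free energy at temperature $\Theta$ is, see \cite{KK,RKE,GGKK},
\begin{equation}\label{F}
\begin{split}
\F_0(g)&=\frac1{2\pi}\int_0^\infty\Xi(\kappa,g)\,d\kappa,\\
\F_\Theta(g)&=\frac\Theta2\,\Xi(0,g)+\Theta\sum_{j\ge1}\Xi(2\pi j\Theta,g),\qquad\Theta>0.
\end{split}
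\end{equation}
We take \eqref{F} as the definition. We show below that these expressions converge, and that the functions $\Xi(\kappa,\cdot)$ are bounded in $C^\infty_{\rm loc}$. By $\Xi(0,\cdot)$ we mean any of their limit points as $\kappa\to0$. The results do not depend on this choice.

The bodies in our construction are made of one homogeneous material. This means that a body occupying a set $D$ has the susceptibility $\chi(\kappa)1_D(x)$. Let $P$ be the orthogonal projection onto the $(x_1,x_2)$-plane, and let $Jv=e_3\times v$.

\begin{assumption}\label{A1}
The material has the following properties.
\begin{enumerate}
\item \emph{Gyrotropy.} There are continuous real functions $\chi_1,\chi_2,\chi_3$ such that
\[
\chi(\kappa)=\chi_1(\kappa)P-\chi_2(\kappa)J+\chi_3(\kappa)(I-P).
\]
\item \emph{Passivity.} We have $\chi_1\ge0$ and $\chi_3\ge0$.
\item \emph{Static conductivity.} The limits $\sigma_j=\lim_{\kappa\to0}\kappa\chi_j(\kappa)$ exist and are finite, and $\sigma_1,\sigma_3>0$.
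\end{enumerate}
We call $\beta=\sigma_2/\sigma_1$ the Hall ratio of the material.
\end{assumption}

\begin{theorem}\label{trap}
Let the material satisfy Assumption \ref{A1} with $|\beta|\ge8$. Then there are two bounded, connected, smooth domains with disjoint closures, and a number $\Theta_0>0$, with the following property. If both domains are filled with the material and $0\le\Theta\le\Theta_0$, then the identity is a critical point of $\F_\Theta$ on the group of rigid motions, and the $6\times6$ Hessian there is positive definite.
\end{theorem}

The second result says that a substantial Hall effect is necessary. It applies to arbitrary inhomogeneous bodies, connected or not.

\begin{theorem}\label{nogo}
Let $A$ and $B$ be passive bodies whose susceptibilities satisfy
\begin{equation}\label{sector}
|\Im\langle\chi(\kappa,x)v,v\rangle|\le\Re\langle\chi(\kappa,x)v,v\rangle
\end{equation}
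for all $\kappa>0$, all $v\in\C^3$ and almost all $x$. Then, for every $\Theta\ge0$ and every fixed orientation $O$, we have $\Delta_a\F_\Theta\le0$. In particular, $\F_\Theta$ has no strict local minimum, even with respect to translations alone.
\end{theorem}

The basic example is the magnetized Drude metal,
\begin{equation}\label{drude}
\chi(\kappa)=\chi_b(\kappa)I+\frac{\omega_p^2}{\kappa}\big((\kappa+\gamma)I+\omega_cJ\big)^{-1}.
\end{equation}
Here $\omega_p>0$ is the plasma frequency, $\gamma>0$ is the collision rate and $\omega_c\in\R$ is the cyclotron frequency. The bounded continuous function $\chi_b\ge0$ accounts for the bound charges.

\begin{corollary}\label{cor}
Consider bodies made of the material \eqref{drude}. If $|\omega_c|\le\gamma$, no pair of bodies has a stable Casimir equilibrium at any temperature. If $|\omega_c|\ge8\gamma$, some pair has an equilibrium which is stable in all six degrees of freedom at all sufficiently low temperatures.
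\end{corollary}

\subsection{Discussion of the results}

Theorem \ref{trap} concerns the exact determinant \eqref{Xi} of finite, dissipative bodies. It does not rest on a dilute, dipole or proximity force approximation.

The source of stability is the repulsion between Hall sheets found in \cite{BV}. The planar energy in Proposition \ref{films} is the Lifshitz energy of two sheets of constant conductance, whose sign was investigated in \cite{FKV}. We claim neither as new. Our task is to turn this repulsion into a trap. We first shape two finite films so that their area of overlap is a strictly convex function of the lateral displacement. Since the energy per unit area is positive, the total energy is then strictly convex in all three translations at some position. Next, we take eight mirror images of this pair and place them far apart. Their forces and torques cancel, and a small rotation of the whole acts on each pair almost as a translation. The limits involved are controlled by estimates which hold down to zero frequency and do not depend on the materials.

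For symmetric $\chi$, Theorem \ref{nogo} is the vacuum, non-magnetic case of the theorem in \cite{RKE}. Our proof shares with \cite{RKE} the use of the equation $\Delta G=\kappa^2G$ between the bodies. We add a fourth displacement, in imaginary time, which leaves the determinant unchanged. The Laplacian then becomes a sum of four terms, and \eqref{sector} fixes the sign of each.

We point out three limitations. First, the range $\gamma<|\omega_c|<8\gamma$ is not decided here, and we do not claim that either constant in Corollary \ref{cor} is optimal. Second, we give no numerical values for the size of the trap or for $\Theta_0$, and we consider no force other than the Casimir force. Third, the axis of gyrotropy is attached to the moving body. In Theorem \ref{trap} the two axes coincide at equilibrium, so the statement about translations applies equally to a metal in a uniform external magnetic field.

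Section \ref{S2} contains the operator facts and states the a-priori estimates. Section \ref{S3} describes the pair of films. The two theorems are proved in Section \ref{S4}. The a-priori estimates are proved in Section \ref{S5}, and the energy of the films is derived in Section \ref{S6}. The appendix treats the Drude model and the sign of the planar energy.

\section{Preliminaries and a-priori estimates}\label{S2}

We write $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm. The following standard facts are used freely, see \cite{Simon}. An operator with a Schwartz kernel is of trace class. If $Z$ is of trace class and $X_j\to X$ strongly, then $\tr ZX_j\to\tr ZX$. For a differentiable trace class family with $1+Z$ invertible, $\partial\log\det(1+Z)=\tr\,(1+Z)^{-1}\partial Z$.

The first fact shows that $T_A^gGT_B$ is of trace class. The traces $\tau_n$ are real, because all the operators in \eqref{Xi} preserve real fields.

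\subsection{The scattering operator}

\begin{lemma}\label{T}
Let $\cG\ge0$ and $\chi$ be bounded operators on a Hilbert space, with $\Re\chi\ge0$. Then $1+\cG\chi$ and $1+\chi\cG$ are invertible, with inverses of norm at most $1+\|\cG\|\|\chi\|$. If $\Re\chi_j\ge0$ and $\chi_j\to\chi$ strongly, then $\chi_j(1+\cG\chi_j)^{-1}\to\chi(1+\cG\chi)^{-1}$ strongly.
\end{lemma}

\begin{proof}
The operator $Y=\cG^{1/2}\chi\cG^{1/2}$ has $\Re Y\ge0$, so $\|(1+Y)^{-1}\|\le1$. The inverse of $1+\cG\chi$ is $1-\cG^{1/2}(1+Y)^{-1}\cG^{1/2}\chi$. For $1+\chi\cG$, take adjoints. The last claim follows from the uniform bound and the identity
\[
(1+\cG\chi_j)^{-1}-(1+\cG\chi)^{-1}=(1+\cG\chi_j)^{-1}\cG(\chi-\chi_j)(1+\cG\chi)^{-1}.\qedhere
\]
\end{proof}

If $\chi$ vanishes outside $K$, then $T=1_KT1_K$, and $T$ can be computed with $1_KG1_K$ in place of $G$.

\subsection{Mirror symmetry}

Let $\mathcal R$ be the group of the eight matrices $\varrho=\diag(\pm1,\pm1,\pm1)$.

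\begin{lemma}\label{sym}
Let $\varrho\in\mathcal R$, and let the sets $A,B,\varrho A,\varrho B$ all carry the same susceptibility, satisfying Assumption \ref{A1}. Then
\[
\Xi_{\varrho A,\varrho B}(\kappa,\varrho g\varrho)=\Xi_{A,B}(\kappa,g).
\]
\end{lemma}

\begin{proof}
The operator $U_\varrho$ commutes with $G$. Conjugating by it gives the identity, with the susceptibility $\varrho\chi\varrho$ on the left-hand side. Since $\varrho J\varrho=\pm J$, this matrix is $\chi$ or $\chi^\top$. Transposing the susceptibilities of both bodies replaces both scattering operators by their adjoints. This replaces $\tau_n$ by $\overline{\tau_n}=\tau_n$.
\end{proof}

\subsection{A-priori estimates}

The susceptibility of a conductor is unbounded as $\kappa\to0$, so we need bounds which depend only on the geometry. For the definition of Casimir determinants in the reciprocal and in the perfectly conducting cases, see \cite{KK,SW}.

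Let $\varphi_A,\varphi_B\in C_c^\infty(\R^3;[0,1])$ be equal to $1$ near $K_A$ and $K_B$, respectively. Let $g(v)$ be a smooth family of rigid motions, with rotation part $O(v)$, such that
\[
\operatorname{dist}\big(g(v)\supp\varphi_A,\ \supp\varphi_B\big)\ge d>0.
\]
Define a $4\times4$ kernel and two quantities by
\begin{align*}
k_v(x,y)&=\varphi_A(x)\,\Phi_\kappa(g(v)x-y)\,\varphi_B(y)\,\big(O(v)^\top\oplus1\big),\\
H_m&=(1+\kappa)^2\max_{|\alpha|\le m}\|\partial_v^\alpha k_v\|_{H^2(\R^6)},\\
M&=1+\min\big\{\kappa^{-1}\|\nabla\varphi_A\|_{L^\infty},\ C_0\|\nabla\varphi_A\|_{L^3}\big\}.
\end{align*}
Here $C_0$ is the constant in the Sobolev inequality $\|u\|_{L^6}\le C_0\|\nabla u\|_{L^2}$.

\begin{proposition}\label{apriori}
For all passive bodies supported in $K_A$ and $K_B$,
\begin{equation}\label{taubound}
|\tau_n|\le H_0^2(1-M^{-2})^{n-1},\qquad \sum_{n\ge1}\frac1n(1-M^{-2})^{n-1}\le 1+2\log M .
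\end{equation}
Moreover, $\Xi$ is smooth in $v$, and
\begin{equation}\label{derbound}
|\partial_v^\alpha\Xi|\le C_m\sum_{j=1}^m(MH_m)^{2j}\qquad\text{for }1\le|\alpha|\le m.
\end{equation}
\end{proposition}

\begin{proof}
See Section \ref{S5}.
\end{proof}

We combine this with the elementary bound
\begin{equation}\label{Phi}
|\partial^\alpha\Phi_\kappa(x)|\le C_{\alpha,d}\,|x|^{-1}e^{-\kappa|x|/2},\qquad |x|\ge d,\quad\kappa>0 .
\end{equation}
Consider a sequence of pairs of bodies, each with a family of motions parametrized by $v$ in a fixed ball. We call the sequence \emph{uniform} if $d$ can be fixed and the following are bounded along it:
\begin{itemize}
\item the volumes of the supports and the $C^2$ norms of $\varphi_A,\varphi_B$;
\item every $v$-derivative of positive order of $O(v)$, and of $g(v)x$ for $x\in\supp\varphi_A$.
\end{itemize}
For a uniform sequence, \eqref{Phi} gives $M\le C$ and $H_m\le C_me^{-c\kappa}$ for all $\kappa>0$.

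\begin{corollary}\label{conv}
\begin{enumerate}
\item If along a uniform sequence $\tau_n(\kappa,g(v))$ converges to $\tau_n^\infty(\kappa,v)$ for all $n,\kappa,v$, then $\F_0$ converges in $C^2_{\rm loc}$ to
\[
-\frac1{2\pi}\int_0^\infty\sum_{n\ge1}\frac{\tau_n^\infty(\kappa,v)}n\,d\kappa .
\]
\item For fixed bodies, $\F_\Theta$ is smooth, and $\F_\Theta\to\F_0$ in $C^2_{\rm loc}$ as $\Theta\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $|\partial_v^\alpha\Xi|\le C_\alpha e^{-c\kappa}$ for all $\alpha$. By the Arzel\`a--Ascoli theorem it is enough to prove pointwise convergence. In (1), this follows from \eqref{taubound} and dominated convergence. In (2), each $\tau_n$ is continuous in $\kappa>0$, and hence so is $\Xi$. Thus $\F_\Theta$ is a Riemann sum of a continuous function bounded by $Ce^{-c\kappa}$.
\end{proof}

\section{The energy of a pair of thin films}\label{S3}

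Let the material satisfy Assumption \ref{A1}. Put
\begin{equation}\label{s}
s=\frac1{\sqrt{3(1+\beta^2)}},\qquad\lambda=\frac{2s}{\sigma_1},\qquad\chi_h(\kappa)=\chi(h\kappa/\lambda)\quad(0<h\le1).
\end{equation}
The films will have thickness $\lambda$, and their distance will be of order $\ell=\lambda/h$. We measure lengths in units of $\ell$. By a change of variables in \eqref{G} and \eqref{F}, the zero-temperature energy of two sets $\ell A,\ell B$ with susceptibility $\chi$ is $\ell^{-1}$ times that of $A,B$ with susceptibility $\chi_h$. For each $\kappa>0$,
\begin{equation}\label{sheet}
h\kappa\chi_h(\kappa)\longrightarrow\Sigma:=2s(P-\beta J)+\lambda\sigma_3(I-P)\qquad\text{as }h\to0.
\end{equation}

In the plane, consider a square and a square frame turned by $45^\circ$:
\[
Q_A=(-1,1)^2,\qquad Q_B=\{3/2<|x_1|+|x_2|<3\}.
\]
Let $b\in\R^2$ with $|b_1|+|b_2|\le1/4$. Then $(Q_A+b)\cap Q_B$ consists of four disjoint right isosceles triangles, with legs $\frac12\pm b_1\pm b_2$. Therefore
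\begin{equation}\label{overlap}
|(Q_A+b)\cap Q_B|=\tfrac12+2|b|^2 .
\end{equation}
For $L\ge1$, let $e_{h,L}(b,z)$ be the zero-temperature energy of the films
\begin{equation}\label{filmsdef}
L(Q_A+b)\times(z,z+h)\qquad\text{and}\qquad LQ_B\times(-h,0),
\end{equation}
both with susceptibility $\chi_h$. We let $(b,z)$ range over the set
\[
\mathcal U=\{|b_1|+|b_2|\le1/4,\ |z-1|\le1/2\}.
\]
Finally, for $0<u\le1$, define
\begin{equation}\label{r}
\begin{gathered}
Y(u)=s\begin{pmatrix}1/u&\beta\\-\beta&u\end{pmatrix},\qquad r(u)=Y(u)\big(1+Y(u)\big)^{-1},\\
\mathcal C_\beta=-\frac1{16\pi^2}\sum_{n\ge1}\frac1{n^4}\int_0^1\tr r(u)^{2n}\,du .
\end{gathered}
\end{equation}
Since $\Re Y\ge0$, we have $\|r\|\le1$, and the series converges.

\begin{proposition}\label{films}
We have
\[
\lim_{h\to0}\ \limsup_{L\to\infty}\ \sup_{(b,z)\in\mathcal U}\Big|\frac{e_{h,L}(b,z)}{L^2}-\mathcal C_\beta\,\frac{\frac12+2|b|^2}{z^3}\Big|=0 .
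\]
\end{proposition}

\begin{proof}
See Section \ref{S6}.
\end{proof}

\begin{lemma}\label{sign}
If $|\beta|\ge8$, then $\mathcal C_\beta>0$.
\end{lemma}

\begin{proof}
See Subsection \ref{S72}.
\end{proof}

\section{Proof of the main results}\label{S4}

\subsection{Proof of Theorem \ref{trap}}

The proof has four steps.

\medskip
\noindent(I) \emph{A pair whose energy is strictly convex in the translations.}

We use the familiar device of touching a graph from below by a paraboloid. Write $w=(b,z-1)$ and $f(w)=\mathcal C_\beta(\frac12+2|b|^2)z^{-3}$. Let $f_1$ be the first-order Taylor polynomial of $f$ at $0$. The Hessian of $f$ at $0$ is $\mathcal C_\beta\diag(4,4,6)$, and $\mathcal C_\beta>0$ by Lemma \ref{sign}. So there is a small $\delta>0$ such that
\[
f-f_1\ge\mathcal C_\beta|w|^2\qquad\text{for }|w|\le\delta.
\]
By Proposition \ref{films}, we can fix $h$ and then $L$ so that $|L^{-2}e_{h,L}-f|\le\mathcal C_\beta\delta^2/5$ on this ball. The smooth function
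\[
L^{-2}e_{h,L}-f_1-\tfrac12\mathcal C_\beta|w|^2
\]
is at most $\mathcal C_\beta\delta^2/5$ at the centre and at least $3\mathcal C_\beta\delta^2/10$ on the boundary. It therefore has an interior minimum. At that point, the Hessian of $L^{-2}e_{h,L}$ is at least $\mathcal C_\beta I$.

Let $A_0,B_0$ be the films \eqref{filmsdef} at this point, dilated by $\ell$ and filled with the original material. Let $e(a)$ be the zero-temperature energy of $A_0+a$ and $B_0$. Since $a$ is an invertible affine function of $w$,
\begin{equation}\label{H}
\mathsf H:=\nabla^2e(0)\quad\text{is positive definite.}
\end{equation}
We do not need $\nabla e(0)$ to vanish.

\medskip
\noindent(II) \emph{Eight distant copies.}

Let $x_0=(1,1,1)$. For large $N$, put
\[
A_N=\bigcup_{\varrho\in\mathcal R}\varrho(A_0+Nx_0),\qquad B_N=\bigcup_{\varrho\in\mathcal R}\varrho(B_0+Nx_0).
\]
All the copies carry the same tensor $\chi(\kappa)$. Near the identity we use the coordinates $v=(a,\omega)\in\R^6$ given by
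\[
g_N(a,\omega)x=\exp\big(N^{-1}[\omega]\big)x+a,\qquad[\omega]x=\omega\times x .
\]
For $x$ within a bounded distance of $N\varrho x_0$,
\begin{equation}\label{almost}
g_N(a,\omega)x=x+a+\omega\times\varrho x_0+O(N^{-1}),
\end{equation}
and the same expansion holds for the $v$-derivatives. We restrict $v$ to a small ball independent of $N$, and take for $\varphi_A,\varphi_B$ the sums of eight copies of fixed cut-off functions. The sequence is then uniform.

Fix $\kappa$ and $v$, and let $N\to\infty$. The blocks of $G$ between different copies tend to zero in the Hilbert--Schmidt norm. By Lemma \ref{T} and the resolvent identity, $T_{A_N}$ differs by $o(1)$ in norm from the direct sum of the scattering operators of its eight pieces. The same holds for $T_{B_N}$. Now consider $1_{A_N}U_{g_N}^*G1_{B_N}$. Its blocks between different copies also tend to zero. By \eqref{almost}, its block for the copy $\varrho$, translated back to the origin, converges in the Hilbert--Schmidt norm to the corresponding block for the pure translation $a+\omega\times\varrho x_0$. Hence $\tau_n$ converges to the sum of the traces of the eight translated pairs.

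By Corollary \ref{conv}(1) and Lemma \ref{sym},
\[
\F_0\big(g_N(a,\omega)\big)\longrightarrow\sum_{\varrho\in\mathcal R}e\big(\varrho(a+\omega\times\varrho x_0)\big)\qquad\text{in }C^2_{\rm loc}.
\]
The Hessian of the limit at $0$ is the quadratic form
\[
\sum_{\varrho\in\mathcal R}\big|\mathsf H^{1/2}\varrho(a+\omega\times\varrho x_0)\big|^2 .
\]
Suppose that it vanishes at $(a,\omega)$. By \eqref{H}, $a+\omega\times\varrho x_0=0$ for every $\varrho$. Comparing $\varrho$ with $-\varrho$ gives $a=0$. Then $\omega$ is parallel to every $\varrho x_0$, so $\omega=0$. The form is therefore positive definite.

We fix $N$ so large that $\F_0\circ g_N$ has a positive definite Hessian at $0$, and that the closures of $A_0+Nx_0$ and $B_0+Nx_0$ lie in the open positive octant.

\medskip
\noindent(III) \emph{Connecting and smoothing the bodies.}

The positive octant contains a box and, below it, a frame. Join each of them to the three faces of the octant by polygonal arcs, in such a way that the two resulting compact sets are disjoint. Let $K_A$ and $K_B$ be the unions of their images under $\mathcal R$. These sets are disjoint, connected and $\mathcal R$-invariant. They differ from $A_N$ and $B_N$ by null sets.

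Choose a smooth, proper, $\mathcal R$-invariant function $\psi\ge0$ whose zero set is $K_A$, and regular values $\varepsilon_j\downarrow0$ of $\psi$. Let $A^j$ be the component of $\{\psi<\varepsilon_j\}$ which contains $K_A$. The $A^j$ are smooth, connected, $\mathcal R$-invariant domains which decrease to $K_A$. Define $B^j$ in the same way.

For large $j$ these domains lie in two fixed disjoint compact sets. They therefore form a uniform sequence for the motions $g_N(v)$ with $v$ near $0$. For each $\kappa$, we have $\chi1_{A^j}\to\chi1_{A_N}$ and $\chi1_{B^j}\to\chi1_{B_N}$ strongly. By Lemma \ref{T}, the scattering operators converge strongly. The block of $G$ between the two compact sets is a fixed trace class operator, so every $\tau_n$ converges. By Corollary \ref{conv}(1), we can fix $j$ such that the energy $\F_0\circ g_N$ of the pair $A^j,B^j$ has a positive definite Hessian at $0$.

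\medskip
\noindent(IV) \emph{Equilibrium and positive temperature.}

By Corollary \ref{conv}(2), the Hessian of $\F_\Theta\circ g_N$ at $0$ remains positive definite for $0\le\Theta\le\Theta_0$, with some $\Theta_0>0$. Both bodies are $\mathcal R$-invariant, and
\[
\varrho\, g_N(a,\omega)\,\varrho=g_N\big(\varrho a,(\det\varrho)\varrho\omega\big).
\]
By Lemma \ref{sym}, the gradient of $\F_\Theta\circ g_N$ at $0$ is invariant under these eight linear maps of $\R^6$. Since $\sum_\varrho\varrho=0$ and $\sum_\varrho(\det\varrho)\varrho=0$, the gradient is zero. This proves Theorem \ref{trap}.\qed

\subsection{Proof of Theorem \ref{nogo}}

Condition \eqref{sector} is preserved by rotations, so we may assume that $O=I$. Fix $\kappa>0$. On $L^2(K_A;\C^3)\oplus L^2(K_B;\C^3)$, put $\chi=\chi_A\oplus\chi_B$ and $T=T_A\oplus T_B$. For an additional real variable $t$, define
\[
\iota(E_A,E_B)=e^{i\kappa t}E_A(\cdot-a)+E_B,\qquad\cG=\iota^*G\iota\ge0 .
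\]
Then $\cG=\cG_0+Z(a,t)$, where $\cG_0$ is block diagonal and independent of $(a,t)$. The two off-diagonal blocks of $Z$ are the operator with kernel $e^{-i\kappa t}G(x+a-y)$, $x\in K_A$, $y\in K_B$, and its adjoint. Thus $Z$ is self-adjoint and smooth in the trace norm. Since $\Delta G(x)=\kappa^2G(x)$ for $x\ne0$,
\begin{equation}\label{harm}
(\Delta_a+\partial_t^2)Z=0 .
\end{equation}
The Schur formula for block determinants gives $\det(1+TZ)=e^{\Xi(\kappa,a)}$. The two phases cancel, so this does not depend on $t$.

Let $W=(1+TZ)^{-1}T$. Write $\partial_1,\dots,\partial_4$ for the derivatives in $a_1,a_2,a_3,t$, and put $X_\mu=\partial_\mu Z$. Then $\partial_\mu\Xi=\tr WX_\mu$ and $\partial_\mu W=-WX_\mu W$. By \eqref{harm},
\begin{equation}\label{lap}
\Delta_a\Xi=(\Delta_a+\partial_t^2)\Xi=-\sum_{\mu=1}^4\tr\,(WX_\mu WX_\mu).
\end{equation}

The factorization $1+\chi\cG=(1+\chi\cG_0)(1+TZ)$ shows that $W=\chi(1+\cG\chi)^{-1}$. Hence, for $f=(1+\cG\chi)E$,
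\[
\langle Wf,f\rangle=\langle\chi E,E\rangle+\langle\cG\chi E,\chi E\rangle .
\]
The last term is non-negative, so \eqref{sector} gives $|\Im\langle Wf,f\rangle|\le\Re\langle Wf,f\rangle$ for all $f$. In other words, the self-adjoint operators $W_\pm=\Re W\pm\Im W$ are non-negative. For any self-adjoint trace class operator $X$,
\begin{align*}
\Re\tr\,(WXWX)&=\tr\big((\Re W)X\big)^2-\tr\big((\Im W)X\big)^2\\
&=\tr\,(W_+XW_-X)=\|W_+^{1/2}XW_-^{1/2}\|_{\rm HS}^2\ge0 .
\end{align*}
Taking real parts in \eqref{lap}, we obtain $\Delta_a\Xi(\kappa,\cdot)\le0$.

This inequality passes to $\Xi(0,\cdot)$. By \eqref{derbound}, it also passes to the integral and the sum in \eqref{F}. Finally, a superharmonic function has no strict local minimum, by the mean value inequality.\qed

\begin{remark}
At a single frequency, the constant in \eqref{sector} is optimal. Take the susceptibility $\varepsilon(P-\beta J)$, with $|\beta|>1$, on two balls of volume $V$ centred at $0$ and $a$. As $\varepsilon\to0$ and then $V\to0$,
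\[
(\varepsilon V)^{-2}\,\Xi\longrightarrow-\tr\big((P-\beta J)G(a)\big)^2\qquad\text{in }C^2_{\rm loc}(\R^3\setminus\{0\}).
\]
At $a=ze_3$, the Laplacian of the limit is $8\kappa^6\Phi_\kappa(a)^2(\beta^2-1+O(1/z))$, which is positive for large $z$. This says nothing about the sum over frequencies.
\end{remark}

\section{Proof of the a-priori estimates}\label{S5}

We prove Proposition \ref{apriori}. The idea is to pass from a polarization to its current and charge densities. In these variables a passive body acts as a contraction.

\subsection{Reduction to contractions}

Let $\Lambda=(\kappa^2-\Delta)^{1/2}$, and define
\[
\Gamma:L^2(\R^3;\C^3)\to L^2(\R^3;\C^4),\qquad\Gamma E=\Lambda^{-1}(\kappa E,\dv E).
\]
By \eqref{G}, $\Gamma^*\Gamma=G$. For a passive body, put $\mathcal Y=\Gamma\chi\Gamma^*$. Then $\Re\mathcal Y\ge0$, so $\|\mathcal Yf\|\le\|(1+\mathcal Y)f\|$ for all $f$. Consequently
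\[
R:=\Gamma T\Gamma^*=\mathcal Y(1+\mathcal Y)^{-1}\qquad\text{satisfies}\qquad\|R\|\le1 .
\]
Let $\Pi_K$ be the orthogonal projection onto the closed subspace $\{f:\supp\Lambda f\subset K\}$ of $L^2(\R^3;\C^4)$. The ranges of $R$ and $R^*$ lie in this subspace, so $R=\Pi_KR\Pi_K$.

We have $\Gamma U_g=V_g\Gamma$, where $(V_gf)(x)=(O\oplus1)f(g^{-1}x)$. Put
\[
S=\Pi_{K_A}V_g^*\Pi_{K_B},\qquad\mathcal N=R_ASR_BS^* .
\]
By the cyclicity of the trace,
\begin{equation}\label{tauN}
\tau_n=\tr\,(V_gR_AV_g^*R_B)^n=\tr\mathcal N^n .
\end{equation}
The operator $S$ depends only on the geometry and on $\kappa$.

\subsection{The operator norm of $S$}

Let $\varphi=\varphi_A\circ g^{-1}$. Since $0\le\varphi\le1$, every $u\in H^1$ satisfies
\[
\|\Lambda(\varphi u)\|\le\|\Lambda u\|+\|u\nabla\varphi\|\le M\|\Lambda u\| .
\]
In the last step we used either $\kappa\|u\|\le\|\Lambda u\|$, or the H\"older and Sobolev inequalities. By duality, $\|\Lambda^{-1}\varphi\Lambda\|\le M$.

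The operator $\Lambda^{-1}\varphi\Lambda$ is the identity on the range of $\Pi_{gK_A}=V_g\Pi_{K_A}V_g^*$, and it vanishes on the range of $\Pi_{K_B}$. For a unit vector $f$ in the first range, this gives
\[
1=\|\Lambda^{-1}\varphi\Lambda(f-\Pi_{K_B}f)\|^2\le M^2\big(1-\|\Pi_{K_B}f\|^2\big).
\]
Hence
\begin{equation}\label{angle}
\|S\|^2\le1-M^{-2}.
\end{equation}

\subsection{The Hilbert--Schmidt norm of $S$}

Let $f$ and $f'$ lie in the ranges of $\Pi_{K_A}$ and $\Pi_{K_B}$. Then $\Lambda f=\varphi_A\Lambda f$ and $\Lambda f'=\varphi_B\Lambda f'$. In the duality between $H^1$ and $H^{-1}$,
\[
\langle V_g^*f',f\rangle=\langle\varphi_AV_g^*\Lambda^{-2}\varphi_B\,\Lambda f',\Lambda f\rangle .
\]
The operator $\mathcal K_v=\varphi_AV_{g(v)}^*\Lambda^{-2}\varphi_B$ has the kernel $k_v$, and we have shown that
\[
S=\Pi_{K_A}\Lambda\mathcal K_v\Lambda\Pi_{K_B}.
\]
The two projections do not depend on $v$. Also,
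\[
(\kappa^2+|\xi|^2)^{1/2}(\kappa^2+|\eta|^2)^{1/2}\le(1+\kappa)^2(1+|\xi|^2+|\eta|^2).
\]
By Plancherel's theorem, $S$ is smooth in $v$ in the Hilbert--Schmidt norm, and
\begin{equation}\label{HS}
\|\partial_v^\alpha S\|_{\rm HS}\le H_m\qquad\text{for }|\alpha|\le m .
\end{equation}

\subsection{Conclusion}

By \eqref{tauN}, $|\tau_n|\le\|S\|_{\rm HS}^2\|S\|^{2n-2}$. Together with \eqref{angle} and \eqref{HS}, this is the first bound in \eqref{taubound}. The second one follows from $\sum_{n\ge1}x^{n-1}/n\le1-\log(1-x)$ for $0\le x<1$.

By \eqref{angle}, $\|(1-\mathcal N)^{-1}\|\le M^2$. By \eqref{HS}, the trace norm of $\partial_v^\alpha\mathcal N$ is at most $C_mH_m^2$ for $|\alpha|\le m$. A derivative of $\Xi=\log\det(1-\mathcal N)$ of order between $1$ and $m$ is a finite sum of traces of products of $j$ factors $(1-\mathcal N)^{-1}\partial_v^{\alpha_i}\mathcal N$, with $1\le j\le m$. This gives \eqref{derbound}.\qed

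\section{Derivation of the energy of the films}\label{S6}

We prove Proposition \ref{films}. Here $\tau_n$ refers to the films \eqref{filmsdef}. Since $\mathcal U$ is compact, uniform convergence on $\mathcal U$ follows if we allow $(b,z)$ to vary along a convergent sequence in each limit.

\subsection{A bound per unit area}

Choose $\varphi_A,\varphi_B$ supported within distance $1/8$ of the two films, with derivatives bounded independently of $h,L,b,z$. Their supports have volume $O(L^2)$, lie in a slab of bounded height, and are at distance at least $1/4$ from each other. Write $\rho(y)=\max(1/4,|y|)$. By \eqref{Phi},
\[
H_0^2\le C(1+\kappa)^4L^2\int_{\R^2}\frac{e^{-\kappa\rho(y)}}{\rho(y)^2}\,dy\le CL^2(1+|\log\kappa|)e^{-c\kappa}.
\]
Also $M\le1+C/\kappa$. Hence \eqref{taubound} gives
\begin{equation}\label{dom}
L^{-2}|\tau_n|\le d_n(\kappa):=C(1+|\log\kappa|)e^{-c\kappa}\big(1-(1+C/\kappa)^{-2}\big)^{n-1},
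\end{equation}
and
\[
\int_0^\infty\sum_{n\ge1}\frac{d_n(\kappa)}n\,d\kappa\le C\int_0^\infty(1+|\log\kappa|)^2e^{-c\kappa}\,d\kappa<\infty .
\]
The majorant does not depend on $h$ or $L$. We may therefore take both limits with $n$ and $\kappa$ fixed.

\subsection{The limit $L\to\infty$}

We identify the fields on each of the two infinite slabs with $L^2(\R^2\times(0,h);\C^3)$. Let $G_0$ be the compression of $G$ to one slab. Let $G_z$ be the block of $G$ from the lower slab to the upper one. Both commute with horizontal translations. If $1_B$ denotes the indicator function of $LQ_B$, then
\[
\tau_n=\tr X_L,\qquad X_L=(1_BG_z^*T_AG_zT_B)^n .
\]
For $x\in\R^2$, let $w_x$ be the indicator function of $x+[0,1]^2$. Since $\int w_x\,dx=1$,
\begin{equation}\label{window}
L^{-2}\tau_n=\int_{\R^2}\tr\,(w_{Lx}X_L)\,dx .
\end{equation}
The kernel of $w_0G_z^*$ is the restriction of a Schwartz function on $\R^6$. So this operator is of trace class, and it is continuous in $z$ in the trace norm. By Lemma \ref{T}, $T_A$ and $T_B$ are bounded uniformly in $L$. Thus the integrand in \eqref{window} is bounded uniformly in $L$. Because of the factor $1_B$, it vanishes outside a fixed bounded set.

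Let $x$ lie on neither $\partial(Q_A+b)$ nor $\partial Q_B$, and translate horizontally by $-Lx$. The indicator functions of the two films converge pointwise to the constants $1_{Q_A+b}(x)$ and $1_{Q_B}(x)$. By Lemma \ref{T}, the translated operators $T_A$ and $T_B$ converge strongly to these constants times
\[
T_\infty=\chi_h(1+G_0\chi_h)^{-1}.
\]
The translate of $w_{Lx}1_B$ equals $1_{Q_B}(x)w_0$ for large $L$. Dominated convergence in \eqref{window}, together with \eqref{overlap}, gives
\begin{equation}\label{Llim}
L^{-2}\tau_n\longrightarrow\big(\tfrac12+2|b|^2\big)\,\bar\tau_n,\qquad\bar\tau_n=\tr\big(w_0(G_z^*T_\infty G_zT_\infty)^n\big).
\end{equation}
Taking $b=0$ in \eqref{dom} shows that $|\bar\tau_n|\le2d_n(\kappa)$.

The operator multiplying $w_0$ in \eqref{Llim} commutes with horizontal translations. Let $q\in\R^2$ be the horizontal Fourier variable. Integrating the kernel over the diagonal gives
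\begin{equation}\label{fibre}
\bar\tau_n=\frac1{(2\pi)^2}\int_{\R^2}\tr\big(G_z(q)^*T_\infty(q)G_z(q)T_\infty(q)\big)^n\,dq .
\end{equation}
The trace norm of the integrand decays exponentially in $q$, by \eqref{Gz} below.

\subsection{The limit $h\to0$}

Let $p=(\kappa^2+|q|^2)^{1/2}$. The horizontal Fourier transform of $\Phi_\kappa$ is $e^{-p|x_3|}/(2p)$. By \eqref{G}, the kernel of $G(q)$ is
\[
(I-P)\,\delta(x_3-y_3)+\frac{\kappa^2I-\nu_\pm\nu_\pm^\top}{2p}\,e^{-p|x_3-y_3|},\qquad\nu_\pm=(iq,\mp p),
\]
where $\pm$ is the sign of $x_3-y_3$. For both signs, the horizontal $2\times2$ block of the matrix in the second term is
\[
\mathsf G=\frac{\kappa^2I+qq^\top}{2p}.
\]
We rescale $L^2(0,h)$ unitarily onto $L^2(0,1)$, and write $\mathsf m$ for the orthogonal projection onto the constants. Then
\[
h^{-1}G_0(q)=h^{-1}(I-P)+\mathcal M_h,
\]
where $\mathcal M_h$ converges in norm, as $h\to0$, to an operator whose horizontal block is $\mathsf G\mathsf m$. Likewise, $h^{-1}G_z(q)$ converges in the Hilbert--Schmidt norm to an operator whose horizontal block is $e^{-pz}\mathsf G\mathsf m$, and
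\begin{equation}\label{Gz}
\|h^{-1}G_z(q)\|_{\rm HS}\le Cp\,e^{-p/2}.
\end{equation}

By \eqref{sheet}, $(h\chi_h)^{-1}\to\kappa\Sigma^{-1}$, and this matrix has a positive definite symmetric part. Since $G_0(q)\ge0$, the operator
\[
hT_\infty(q)=\big((h\chi_h)^{-1}+h^{-1}G_0(q)\big)^{-1}
\]
is bounded uniformly in $q$ and in small $h$. We decompose the operator in brackets into horizontal and vertical components. Its vertical block is $h^{-1}+O(1)$, and its other blocks are bounded. The Schur complement of the vertical block therefore converges to $\kappa\Sigma_\parallel^{-1}+\mathsf G\mathsf m$, where $\Sigma_\parallel=2s(1-\beta J)$ acts on $\C^2$. This limit is invertible, because its real part is bounded below. Thus, in norm,
\[
hT_\infty(q)\longrightarrow P\big(\kappa\Sigma_\parallel^{-1}+\mathsf G\mathsf m\big)^{-1}P .
\]
The limit commutes with $\mathsf m$. On horizontal constants it acts as $\mathsf T=(\kappa\Sigma_\parallel^{-1}+\mathsf G)^{-1}$. Hence the integrand of \eqref{fibre} converges to $e^{-2npz}\tr\,(\mathsf G\mathsf T)^{2n}$. By \eqref{Gz}, it is dominated by $(C_\kappa pe^{-p/2})^{2n}$.

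Put $u=\kappa/p$. In the orthonormal basis $q/|q|$, $Jq/|q|$, we have $\mathsf G=\frac\kappa2\diag(1/u,u)$. With the notation \eqref{r},
\[
\kappa^{-1}\mathsf G^{1/2}\Sigma_\parallel\mathsf G^{1/2}=Y(u),\qquad\mathsf G^{1/2}\mathsf T\mathsf G^{1/2}=\big(Y(u)^{-1}+1\big)^{-1}=r(u).
\]
We conclude that
\begin{equation}\label{hlim}
\bar\tau_n\longrightarrow\frac1{2\pi}\int_\kappa^\infty e^{-2npz}\,\tr r(\kappa/p)^{2n}\,p\,dp\qquad\text{as }h\to0.
\end{equation}

\subsection{Summation}

By \eqref{dom}, we may insert \eqref{Llim} and \eqref{hlim} into \eqref{Xi} and \eqref{F}. After the substitution $\kappa=up$, the limit of $L^{-2}e_{h,L}$ is $\frac12+2|b|^2$ times
\[
-\frac1{4\pi^2}\sum_{n\ge1}\frac1n\int_0^\infty p^2e^{-2npz}\,dp\int_0^1\tr r(u)^{2n}\,du=\frac{\mathcal C_\beta}{z^3}.
\]
Fubini's theorem applies because $\|r\|\le1$. This proves Proposition \ref{films}.\qed

\section{Appendix}

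\subsection{The Drude model}

We prove Corollary \ref{cor}. Since $J^2=-P$, the susceptibility \eqref{drude} has the form required in Assumption \ref{A1}, with
\begin{gather*}
\chi_1=\chi_b+\frac{\omega_p^2(\kappa+\gamma)}{\kappa((\kappa+\gamma)^2+\omega_c^2)},\qquad
\chi_2=\frac{\omega_p^2\,\omega_c}{\kappa((\kappa+\gamma)^2+\omega_c^2)},\\
\chi_3=\chi_b+\frac{\omega_p^2}{\kappa(\kappa+\gamma)} .
\end{gather*}
So Assumption \ref{A1} holds with $\beta=\omega_c/\gamma$, and Theorem \ref{trap} applies when $|\omega_c|\ge8\gamma$. On the other hand,
\[
|\Im\langle\chi v,v\rangle|\le|\chi_2|\,|Pv|^2\le\frac{|\omega_c|}{\kappa+\gamma}\,\Re\langle\chi v,v\rangle .
\]
So Theorem \ref{nogo} applies when $|\omega_c|\le\gamma$.\qed

\subsection{Proof of Lemma \ref{sign}}\label{S72}

Let $|\beta|\ge8$. Then $s\le195^{-1/2}<0.072$. By \eqref{s} and \eqref{r}, we have $\det Y=1/3$ and $\tr Y=y:=s(u+1/u)$. Put $D=\det(1+Y)=4/3+y$. Then
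\[
\tr r=1-\frac2{3D},\qquad\det r=\frac1{3D}\le\frac14,\qquad\tr r^2=1-\frac2D+\frac4{9D^2}.
\]

\medskip
\noindent(1) \emph{The term $n=1$.} The last expression is increasing in $D\ge4/3$, and
\[
D\le\frac43+0.072+\frac{0.072}u\le1.41\,\frac{u+1/19}u .
\]
With $\theta=(\log20)/19<3/19$, we have
\[
\int_0^1\frac{u\,du}{u+1/19}=1-\theta,\qquad\int_0^1\frac{u^2\,du}{(u+1/19)^2}=\frac{21}{20}-2\theta .
\]
Therefore
\[
\int_0^1\tr r^2\,du\le1-\frac{2(1-\theta)}{1.41}+\frac{4}{9\cdot1.41^2}\Big(\frac{21}{20}-2\theta\Big).
\]
The right-hand side is increasing in $\theta$. At $\theta=3/19$, it is less than $1-1.1944+0.1642<-0.03$.

\medskip
\noindent(2) \emph{The terms $n\ge2$.} Let $\mu_1,\mu_2$ be the eigenvalues of $r$. Since $|\mu_j|\le1$, we have $|\tr r^{2n}|\le|\mu_1|^4+|\mu_2|^4$ for $n\ge2$.

If $y^2<4/3$, the eigenvalues are complex conjugate. Then $|\mu_j|^2=\det r\le1/4$, so $|\mu_1|^4+|\mu_2|^4\le1/8$.

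If $y^2\ge4/3$, the eigenvalues lie in $(0,1)$, and the smaller one is at most $1/2$. So $|\mu_1|^4+|\mu_2|^4\le17/16$. This case requires $0.072(1+1/u)\ge2/\sqrt3>1.152$, and hence $u<1/15$.

Since $\sum_{n\ge2}n^{-4}<1/12$, we obtain
\[
\sum_{n\ge2}\frac1{n^4}\int_0^1|\tr r^{2n}|\,du\le\frac1{12}\Big(\frac{14}{15}\cdot\frac18+\frac1{15}\cdot\frac{17}{16}\Big)=\frac1{64}.
\]

\medskip
Combining (1) and (2) gives $16\pi^2\mathcal C_\beta>0.03-1/64>0$.\qed

\begin{thebibliography}{99}

\bibitem{BV} M. Bordag and D. V. Vassilevich, Casimir force between Chern--Simons surfaces, Phys. Lett. A 268, 75--80, 2000.

\bibitem{CL} Casimir--Lagrange trapping, preprint, arXiv:2612.39214, 2026.

\bibitem{Ema} Y. Ema, M. Hazumi, H. Iizuka, K. Mukaida and K. Nakayama, Zero Casimir force in axion electrodynamics and the search for a new force, arXiv:2302.14676, 2023.

\bibitem{FKV} I. Fialkovsky, N. Khusnutdinov and D. Vassilevich, The quest for Casimir repulsion between Chern--Simons surfaces, Phys. Rev. B 97, 165432, 2018. arXiv:1802.06598.

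\bibitem{GGKK} D. Gelbwaser-Klimovsky, N. Graham, M. Kardar and M. Kr\"uger, Equilibrium forces on nonreciprocal materials, Phys. Rev. B 106, 115106, 2022. arXiv:2205.13470.

\bibitem{KK} O. Kenneth and I. Klich, Casimir forces in a T-operator approach, Phys. Rev. B 78, 014103, 2008. arXiv:0707.4017.

\bibitem{RKE} S. J. Rahi, M. Kardar and T. Emig, Constraints on stable equilibria with fluctuation-induced (Casimir) forces, Phys. Rev. Lett. 105, 070404, 2010. arXiv:0911.5364.

\bibitem{RZ} S. J. Rahi and S. Zaheer, Casimir spring and compass: stable levitation and alignment of compact objects, arXiv:0909.4510, 2009.

\bibitem{RG} P. Rodriguez-Lopez and A. G. Grushin, Repulsive Casimir effect with Chern insulators, Phys. Rev. Lett. 112, 056804, 2014. arXiv:1310.2470.

\bibitem{Shah} D. Shah, K. Asheichyk, D. Gelbwaser-Klimovsky, N. Graham, M. Kardar and M. Kr\"uger, Heat transfer and torque in enclosing cylindrical configurations with nonreciprocal materials, arXiv:2608.24967, 2026.

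\bibitem{Simon} B. Simon, Trace Ideals and Their Applications, 2nd ed., American Mathematical Society, 2005.

\bibitem{SW} A. Strohmaier and A. Waters, The relative trace formula in electromagnetic scattering and boundary layer operators, arXiv:2111.15331, 2021.

\bibitem{TM} W.-K. Tse and A. H. MacDonald, Quantized Casimir force, Phys. Rev. Lett. 109, 236806, 2012. arXiv:1208.3786.

\bibitem{WAG} J. H. Wilson, A. A. Allocca and V. Galitski, Repulsive Casimir force between Weyl semimetals, Phys. Rev. B 91, 235115, 2015. arXiv:1501.07659.

\bibitem{Zhao} R. Zhao et al., Stable Casimir equilibria and quantum trapping, Science 364, 984--987, 2019.

\end{thebibliography}
\end{document}
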